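# RANK, CHEEGER CONSTANTS AND AMALGAMATED FREE PRODUCTS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

When a finite quotient of a finitely presented group has a bottleneck, the kernel ought either to split or to need no more generators than the size of the bottleneck suggests. In this paper we turn this principle into an inequality and show that the inequality is optimal. We also settle two problems that Lackenby left open in [11].

Let $G$ be a group with a finite generating set $S$, and let $H$ be a proper subgroup of finite index. The *Schreier graph* $X$ has vertex set $V=H\backslash G$, and an edge $(v,s)$ from $v$ to $vs$ for each $v\in V$ and $s\in S$. For $A\subset V$, let $\partial A$ be the set of edges with exactly one endpoint in $A$. The *Cheeger constant* is
$$h(X)=\min\{|\partial A|/|A| : 0<|A|\le |V|/2\}.$$
The *(carving) width* $w(X)$ is the least $w$ for which $V$ can be broken into single vertices by repeatedly dividing a set in two, so that every set $A$ that appears has $|\partial A|\le w$.

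We write $d(H)$ for the *rank* of $H$, the least size of a generating set. A family $\{G_i\}$ of finite index normal subgroups, with graphs $X_i$, has *Property $(\tau)$* if $\inf_i h(X_i)>0$. Its *rank gradient* is $\inf_i (d(G_i)-1)/[G:G_i]$.

The main theorem of [11] concerns a finitely presented group and a family $\{G_i\}$ closed under intersection. It asserts that at least one of the following holds:

- (a) infinitely many $G_i$ are non-trivial amalgamated free products or HNN extensions;
- (b) the family has Property $(\tau)$;
- (c) its rank gradient is zero.

Abért, Jaikin-Zapirain and Nikolov [1] removed the HNN extensions from (a), and treated non-normal chains, with strong ergodicity in place of (b). Abért and Tóth [2] then treated arbitrary sequences of subgroups, replacing (b) by the failure of a condition that they call dispersiveness. All three theorems are asymptotic, and they give no information when the rank grows sublinearly. Our main theorem applies to one subgroup at a time.

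**Theorem 1.1.** *Let $G$ be a finitely presented group with a finite generating set $S$. There is a constant $C$ with the following property. Let $H$ be a proper normal subgroup of finite index, with Schreier graph $X$. If*
$$d(H)>C\,h(X)\,[G:H],$$
*then $H$ is an amalgamated free product $P\ast_R Q$, where $R$ has index at least three in both factors, and*
$$d(R)\le \tfrac18 C\,h(X)[G:H],\qquad d(P)>\tfrac14 d(H),\qquad d(Q)>\tfrac14 d(H).$$
*The same holds for all proper finite index subgroups, normal or not, if $h(X)[G:H]$ is replaced throughout by $w(X)$.*

The proof is in §2, where we also weaken finite presentability to type $FP_2$ over some field.

If a family has rank gradient $\gamma>0$, then every member with $h(X_i)\le\gamma/C$ splits. This recovers Lackenby's theorem, for any family. Dispersive sequences contain graphs that fall into small pieces on deleting a small proportion of their edges [2, Lemma 19]. For such graphs $w(X)/|V|$ is small, so the theorems of [1] and [2] follow too.

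Theorem 1.1 is sharp throughout the range of possible indices and Cheeger constants. Note that $h(X)\ge 2/[G:H]$ always holds.

**Theorem 1.2.** *There is a finitely presented group $G$ with the following property. Whenever $n\geq 2$ and $2/n\le\eta\le1$, there is a finite index normal subgroup $H$, not a non-trivial amalgamated free product, such that $[G:H]$, $h(X)$ and $d(H)$ agree with $n$, $\eta$ and $\eta n$ up to factors depending only on $G$ and $S$.*

The most attractive strengthening of Lackenby's theorem would be a dichotomy, with (b) or (c) deleted. Both possibilities are left open in [11, §4], and we show that both fail. The first example is constructed in §3, where we deduce Theorem 1.2 from it.

**Theorem 1.3.** *There are a prime $p$ and a finitely presented group $\Gamma$ with Property (T), having finite index normal subgroups $N_1>N_2>\cdots$, with each $N_i/N_{i+1}$ a $p$-group, such that*
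$$d(N_i)\ge \dim H_1(N_i;\mathbb F_p)\ge[\Gamma:N_i].$$

So (b) can hold without (a) or (c). Lackenby [13] also proved that linear growth of mod $p$ homology along such a chain implies largeness or Property $(\tau)$, and asked whether largeness always holds. Theorem 1.3 shows that it does not.

The second example is constructed in §4. Recall that a group has *Property FA* if every action on a tree without inversions fixes a vertex. Such a group does not split and has finite abelianisation [19].

**Theorem 1.4.** *There is a finitely presented group in which every finite index subgroup has Property FA, but whose family of finite index normal subgroups does not have Property $(\tau)$.*

Thus (a) and (b) can fail together. Moreover, for finitely presented groups, the failure of Property $(\tau)$ need not produce a finite index subgroup with infinite abelianisation. The existence of such examples is singled out in [11] as an important open problem.

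Finally, in §5 we strengthen (a) when the subgroups approximate the group.

**Theorem 1.5.** *Let $G$ be finitely presented, and let $G_1>G_2>\cdots$ be finite index normal subgroups with trivial intersection. If this family has positive rank gradient and does not have Property $(\tau)$, then $G_i$ is acylindrically hyperbolic for all large $i$.*

We do not know whether the groups in Theorems 1.3 and 1.4 are residually finite. The subgroups $N_i$ have non-trivial intersection, so Theorem 1.3 does not settle the conjecture in [1] on the rank gradient of Kazhdan groups.

## 2. Proof of the main theorem

Fix a finite presentation $\langle S\mid\mathcal R\rangle$ of $G$, and set
$$c=1+|S|+\sum_{\rho\in\mathcal R}|\rho|^2,\qquad C=12c.$$
Let $H$ be a proper subgroup of finite index $n$.

A *transversal* is a map $t\colon V\to G$ with $t(v)\in v$ for all $v$. It gives the edge $(v,s)$ the *label* $t(v)\,s\,t(vs)^{-1}\in H$. For $A\subset V$, let $r(A)$ be the least rank of a subgroup of $H$ that contains, for some transversal, the labels of all edges with both endpoints in $A$. Minimising over transversals makes $r$ invariant under covering translations, and this is the key to the sharp bound.

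**Lemma 2.1.** *The function $r$ is monotone, and it has the following properties.*

1. *$r(\emptyset)=0$, $r(V)=d(H)$, and $r(\{v\})\le|S|$ for each vertex $v$.*
2. *$r(A\cup B)\le r(A)+r(B)+|\partial A|$.*
3. *If $H$ is normal, then $r(gA)=r(A)$ for all $g\in G$.*

*Proof.* Monotonicity is clear. In (1), only the value $r(V)$ needs comment. Let $t$ be any transversal and let $g\in H$. A word for $t(H)^{-1}g\,t(H)$ spells a closed path at the vertex $H$, and the product of its labels is $g$. So the labels generate $H$.

For (2), we may assume by monotonicity that $B$ is disjoint from $A$. Choose a transversal that agrees with an optimal one for $A$ on $A$, and with an optimal one for $B$ on $B$. Every edge within $A\cup B$ lies within $A$, within $B$, or in $\partial A$. This gives (2).

For (3), given $t$, define $t'(gv)=g\,t(v)$. The $t'$-label of $(gv,s)$ is the conjugate by $g$ of the $t$-label of $(v,s)$. $\square$

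The next lemma is the cutting construction of [11], in the algebraic form of [1].

**Lemma 2.2.** *For any $A\subset V$, there is a decomposition $H=P\ast_RQ$, possibly trivial, with $d(R)\le c|\partial A|$, $d(P)\ge r(A)$ and $d(Q)\ge r(A^c)$.*

*Proof.* Choose a maximal tree in $X$, and a transversal for which its edges have trivial labels. Each vertex and each $\rho\in\mathcal R$ determine a closed path, which we call a *relator loop*. The Reidemeister–Schreier presentation of $H$ has one generator for each edge, representing its label. Its relators are the tree edges and the relator loops.

Let $Z$ consist of $\partial A$ and all edges of the relator loops that traverse an edge of $\partial A$. A given edge is traversed by at most $|\rho|$ loops spelling $\rho$, so $|Z|\le c|\partial A|$. Let $R$ be generated by the labels of $Z$. Let $P$ be generated by $R$ and the labels of the edges within $A$. Define $Q$ in the same way using $A^c$. The rank estimates are immediate.

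Send each edge within $A$, within $A^c$ or in $\partial A$ to its label, regarded as an element of $P$, $Q$ or $R$ respectively. Each relator loop lies within $A$, within $A^c$ or in $Z$. So its image in $P\ast_RQ$ can be computed in one of these three subgroups, where it is trivial. The tree edges also have trivial image. We obtain a surjective homomorphism $\psi\colon H\to P\ast_RQ$. Its composite with the natural map to $H$ is the identity, so $\psi$ is an isomorphism. $\square$

It remains to find a cut with large rank on both sides. If there is none, the cuts define a tangle, in the sense of Robertson and Seymour [18]. Widths of graphs play related roles in [12] and [10], and averaging over translates is used in [1].

**Proposition 2.3.** *Either let $w=w(X)$, or suppose that $H$ is normal and let $w=\frac32h(X)n$. If $d(H)>8cw$, then some $A\subset V$ satisfies*
$$|\partial A|\le w,\qquad r(A)>d(H)/4,\qquad r(A^c)>d(H)/4.$$

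*Proof.* Note that $w\ge1$. Suppose that there is no such set. Call $A$ *heavy* if $|\partial A|\le w$ and $r(A^c)\le d(H)/4$. Then $V$ is heavy and $\emptyset$ is not. Moreover:

- (i) if $|\partial A|\le w$, then $A$ or $A^c$ is heavy;
- (ii) if $A$ and $B$ are heavy and $|\partial(A\cap B)|\le w$, then $A\cap B$ is heavy.

Here (i) is our supposition. If (ii) failed, then (i) would give $r(A\cap B)\le d(H)/4$. The sets $A^c$, $B^c$ and $A\cap B$ cover $V$, so Lemma 2.1 would give $d(H)\le\frac34d(H)+2w$. This contradicts $d(H)>8w$.

*Case 1: $w=w(X)$.* Consider a sequence of divisions realising the width. When a heavy set $A$ is divided into $A'$ and $A''$, one of the two parts is heavy. Indeed, if $A'$ is not, then its complement is heavy by (i), and so is $A''=A\cap (A')^c$ by (ii). Hence some singleton $\{v\}$ is heavy. Its complement is also heavy, because $r(\{v\})\le|S|<d(H)/4$. By (ii), $\emptyset$ is heavy, a contradiction.

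*Case 2: $H$ is normal and $w=\frac32h(X)n$.* The group $G/H$ acts on $X$, simply transitively on vertices. By Lemma 2.1(3), it permutes the heavy sets.

We claim that every heavy set has more than $n/2$ vertices. Otherwise, let $A$ be a heavy set of least size, so that $0<|A|\le n/2$. For $g\in G/H$, let $k(g)$ be the sum of the following two numbers:

- the number of edges of $\partial A$ whose endpoint in $A$ lies in $gA$;
- the number of edges of $\partial(gA)$ whose endpoint in $gA$ lies in $A$.

Then $|\partial(A\cap gA)|\le k(g)$. The average of $k(g)$ is $2|A||\partial A|/n$, so some $g$ has $k(g)\le|\partial A|$. For this $g$ we have $gA\ne A$, since otherwise $k(g)=2|\partial A|$, and $\partial A$ is non-empty. By (ii), $A\cap gA$ is a smaller heavy set. This proves the claim.

Now let $D$ realise the Cheeger constant, with $|D|=\alpha n$ and $0<\alpha\le\frac12$. Put $m=\lceil1/\alpha\rceil$. Then
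$$m|\partial D|=m\alpha\,h(X)n\le w.$$
By the claim and (i), $D^c$ is heavy. Averaging gives $g_1,\dots,g_m$ such that
$$|g_1D^c\cap\dots\cap g_mD^c|\le(1-\alpha)^mn<n/2.$$
Each partial intersection has at most $m|\partial D|\le w$ boundary edges. By repeated use of (ii), the whole intersection is heavy. This contradicts the claim. $\square$

*Proof of Theorem 1.1.* In both versions of the theorem, the hypothesis gives $d(H)>8cw$ for the appropriate $w$. Apply Lemma 2.2 to the set from Proposition 2.3. We obtain $d(R)\le cw$ and $d(P),d(Q)>d(H)/4$, which are the required estimates. Finally,
$$d(P)-d(R)>cw\ge2,$$
so $R$ has index at least three in $P$. The same applies to $Q$. $\square$

An argument of Bieri and Strebel [5] weakens the hypothesis on $G$.

**Addendum 2.4.** *Theorem 1.1 holds whenever $G=\langle S\mid\mathcal R\rangle/K$, where $\mathcal R$ is finite and the normal subgroup $K$ has no homomorphism onto $\mathbb Z$. In particular, it holds if $G$ is of type $FP_2$ over some field.*

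*Proof.* The relators were used only in Lemma 2.2. There, $\psi$ is now defined on the preimage of $H$ in $\langle S\mid\mathcal R\rangle$, and the kernel of $P\ast_RQ\to H$ is $\psi(K)$. This kernel meets the conjugates of $P$ and $Q$ trivially, so it is free. Being a quotient of $K$, it is trivial.

If $G$ is of type $FP_2$ over a field $k$, choose a finite set $\mathcal R$ generating the relation module over $k$. Then $H_1(K;k)=0$, so $K$ does not map onto $\mathbb Z$. $\square$

## 3. Rank gradient

Both of our examples come from one construction, modelled on the codes of Tanner [21] and Sipser and Spielman [20]. Codes are related to expansion in finite semidirect products in [3]. Lackenby [13] showed that good codes must appear in any example as in Theorem 1.3.

We use the following standard facts [4].

- A countable group has Property (T) if and only if all its isometric actions on real Hilbert spaces have bounded orbits, or equivalently fixed points. Property (T) passes to finite index subgroups and implies Property FA.
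- Given such an action, a point $o$ and $\theta>0$, there are a unitary representation $\sigma$ and a unit vector $\xi$ with $\langle\sigma(g)\xi,\xi\rangle=\exp(-\theta\|go-o\|^2)$ for all $g$.
- The finitely presented group $\Lambda=\mathrm{SL}(3,\mathbb Z)$ has Property (T).

By the last fact, there are $s_1,\dots,s_m\in\Lambda$, not necessarily distinct, such that in every unitary representation $\sigma$,
$$\Big\|\frac1{2m}\sum_{j=1}^m\big(\sigma(s_j)+\sigma(s_j)^{-1}\big)\Big\|\le\frac18 \tag{1}$$
on the orthogonal complement of the $\Lambda$-fixed vectors. One takes all words of a suitable length in a finite symmetric generating set containing the identity. We fix these elements.

Let $L$ and $B$ be finitely generated abelian groups, and let $\alpha_j,\beta_j\colon B\to L$ be homomorphisms, for $1\le j\le m$. Call these data *good* if every non-trivial character of $L$ is non-trivial on at least $m/2$ of the $2m$ subgroups $\alpha_j(B)$ and $\beta_j(B)$, counted with repetition.

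Let $\Gamma$ be the quotient of $\Lambda\ast L$ by the relations
$$[a,\;s_ja's_j^{-1}]=1,\qquad \alpha_j(b)=s_j\,\beta_j(b)\,s_j^{-1}, \tag{2}$$
for $a,a'\in L$, $b\in B$ and $1\le j\le m$. It suffices to impose these on generators, so $\Gamma$ is finitely presented. Killing $L$ gives a retraction $\Gamma\to\Lambda$. We use the same names for subgroups of $L$ and their images in $\Gamma$.

**Proposition 3.1.** *Suppose that the data are good. If $\Gamma$ acts isometrically on a real Hilbert space and $L$ has bounded orbits, then so does $\Gamma$.*

*Proof.* We first consider any unitary representation $\sigma$ of $\Gamma$, on a space $\mathcal H$. Let $\Pi$ be the projection onto the $\Lambda$-fixed vectors $\mathcal H^\Lambda$. For a subgroup $J$, let $E_J$ be the projection onto $(\mathcal H^J)^\perp$, and write $E=E_L$.

Let $(t,J)$ run over the $2m$ pairs $(s_j,\alpha_j(B))$ and $(s_j^{-1},\beta_j(B))$. By (2), the groups $L$ and $tLt^{-1}$ commute, and both contain $J$. So $E$ and $\sigma(t)E\sigma(t)^{-1}$ are commuting projections, and both dominate $E_J$. Hence
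$$E_J\le E\,\sigma(t)E\sigma(t)^{-1}.$$
In the spectral decomposition of $\sigma|_L$, the projection $E_J$ corresponds to the characters that are non-trivial on $J$. Goodness therefore gives $\frac1{2m}\sum E_J\ge\frac14E$.

Let $\xi\in\mathcal H^\Lambda$ and $\eta=E\xi$. These two inequalities and (1) give
$$\tfrac14\|\eta\|^2\le\frac1{2m}\sum_{(t,J)}\langle\sigma(t)\eta,\eta\rangle\le\|\Pi\eta\|^2+\tfrac18\|\eta\|^2 .$$
The positive operator $T=\Pi E$ on $\mathcal H^\Lambda$ has $\langle T\xi,\xi\rangle=\|\eta\|^2$ and $T\xi=\Pi\eta$. So $T^2\ge T/8$, and the spectrum of $T$ lies in $\{0\}\cup[\frac18,1]$. Its kernel consists of the vectors fixed by both $\Lambda$ and $L$, and so equals $\mathcal H^\Gamma$. Thus
$$\operatorname{dist}(\xi,\mathcal H^\Gamma)^2\le8\|E\xi\|^2\qquad\text{for all }\xi\in\mathcal H^\Lambda. \tag{3}$$

Now consider the given isometric action. Let $o$ be a point fixed by $\Lambda$. Choose $\theta>0$ so small that $\varphi(g)=\exp(-\theta\|go-o\|^2)$ is at least $31/32$ on $L$. Write $\varphi(g)=\langle\sigma(g)\xi,\xi\rangle$. The unit vector $\xi$ is fixed by $\Lambda$.

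The vector $\xi-E\xi$ lies in the closed convex hull of $\sigma(L)\xi$, so
$$1-\|E\xi\|^2=\langle\xi-E\xi,\xi\rangle\ge 31/32 .$$
By (3), we have $\xi=\xi_0+\xi_1$, where $\xi_0\in\mathcal H^\Gamma$, $\xi_1\perp\mathcal H^\Gamma$ and $\|\xi_1\|^2\le\frac14$. Hence $\varphi(g)\ge\|\xi_0\|^2-\|\xi_1\|^2\ge\frac12$ for all $g\in\Gamma$. So the orbit of $o$ is bounded. $\square$

*Proof of Theorem 1.3.* Choose a prime $p\ge2m$, and let $B=\mathbb F_p$ and $L=\mathbb F_p^{m+1}$. Let the $2m$ vectors $\alpha_j(1)$ and $\beta_j(1)$ be $(1,x,\dots,x^m)$, for $2m$ distinct values of $x\in\mathbb F_p$. A non-zero polynomial of degree at most $m$ has at most $m$ roots, so the data are good. Since $L$ is finite, Proposition 3.1 shows that $\Gamma$ has Property (T).

Let $F$ be a finite quotient of $\Lambda$, and let $N$ be the kernel of $\Gamma\to\Lambda\to F$. Let $M$ be the quotient of $\mathbb F_p[F]\otimes L$ by the span of the elements
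$$f\otimes\alpha_j(1)-fs_j\otimes\beta_j(1)\qquad(f\in F,\ 1\le j\le m).$$
Then $F$ acts on $M$ by left multiplication, and
$$\dim M\ge(m+1)|F|-m|F|=|F|.$$
The maps $\Lambda\to F$ and $a\mapsto1\otimes a$ respect (2). They define a surjection $\Gamma\to M\rtimes F$, which carries $N$ onto $M$. So $\dim H_1(N;\mathbb F_p)\ge[\Gamma:N]$. Taking $F=\mathrm{SL}(3,\mathbb Z/p^i\mathbb Z)$ gives the subgroups $N_i$. $\square$

*Proof of Theorem 1.2.* Keep this notation, and set $N_0=\Gamma$ and $n_i=[\Gamma:N_i]$. Let $G=\Gamma\times\mathbb Z$, generated by generators of the two factors. Let $H=N_i\times k\mathbb Z$, where $k\ge2$. Then $[G:H]=kn_i$ and $d(H)\ge n_i$.

Suppose that $H$ were a non-trivial amalgamated free product. The normal subgroup $N_i$ has Property FA, so it would fix a non-empty $H$-invariant subtree of the Bass–Serre tree, and hence the whole tree. Then $H/N_i\cong\mathbb Z$ would be a non-trivial amalgamated free product, which is impossible.

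The vertices whose second coordinate lies in $\{1,\dots,\lfloor k/2\rfloor\}$ form a set with $2n_i$ boundary edges. So $h(X)\le6/k$, and Theorem 1.1 gives
$$n_i\le d(H)\le C\,h(X)\,kn_i\le6Cn_i.$$
Up to bounded factors, therefore, $h(X)$ is $1/k$ and $d(H)$ is $n_i$. Since $n_{i+1}\le p^8n_i$, we may choose $n_i$ within a factor $p^8$ of $\eta n$. Taking $k=\lceil2/\eta\rceil$ completes the proof. $\square$

## 4. Examples

In the group of Theorem 1.4, the subgroup $L$ will be free abelian. Goodness measures a character by the number of places where it is non-trivial. Property $(\tau)$, on the other hand, is sensitive to how far its values are from $1$. We arrange that these two notions of size disagree.

Three of the ingredients have precedents. Vandermonde matrices over cyclotomic integers are used in [7], distortion is used to obtain fixed points in [6], and the small characters below are periodic analogues of the homoclinic points of [14].

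Choose a prime $p>2m$ and a primitive $p$th root of unity $\zeta$. Let $\mathcal O=\mathbb Z[\zeta]$, and for $1\le i\le2m$ set
$$u_i=\frac{1-\zeta^i}{1-\zeta},\qquad v_i=(1,u_i,\dots,u_i^{m-1})\in\mathcal O^m.$$
For $i\ne l$, the difference $u_i-u_l=\zeta^l(1-\zeta^{i-l})/(1-\zeta)$ is a cyclotomic unit. By the Vandermonde determinant, any $m$ of the vectors $v_i$ form an $\mathcal O$-basis of $\mathcal O^m$.

Let $B=\mathcal O$ and $L=\mathcal O^m$, viewed as abelian groups, and put
$$\beta_j(b)=b\,v_j,\qquad\alpha_j(b)=b\,(Dv_j+v_{m+j}),$$
where the integer $D$ is chosen as follows.

The elements $bv_j$, with $b$ in a fixed $\mathbb Z$-basis of $\mathcal O$ and $j\le m$, form a $\mathbb Z$-basis $a_1,\dots,a_k$ of $L$. If $a_i=bv_j$, put $t_i=s_j$ and write $bv_{m+j}=\sum_lc_{il}a_l$. The integers $c_{il}$ do not depend on $D$, and we set
$$D=3+\sum_{i,l}|c_{il}|.$$
Let $\Gamma$ be the resulting finitely presented group. The second family of relations in (2) becomes
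$$t_i\,a_i\,t_i^{-1}=a_i^{D}\prod_la_l^{\,c_{il}}\qquad(1\le i\le k). \tag{4}$$

**Lemma 4.1.** *These data are good.*

*Proof.* Let a non-trivial character be non-trivial on $x$ of the groups $\alpha_j(B)$ and on $y$ of the groups $\beta_j(B)$. If it is trivial on both $\alpha_j(B)$ and $\beta_j(B)$, then it is trivial on $\mathcal Ov_{m+j}$. So it is non-trivial on at most $x+2y$ of the $2m$ groups $\mathcal Ov_i$. Any $m$ of these generate $L$, so $x+2y\ge m+1$. Hence $x+y>m/2$. $\square$

**Lemma 4.2.** *Every finite index subgroup of $\Gamma$ has Property FA.*

*Proof.* Let a finite index subgroup $H$ act on a tree without inversions. It suffices to find a bounded orbit, so we may assume that $H$ is normal.

Let $Y$ be the set of maps $f$ from $\Gamma$ to the vertices of the tree that satisfy $f(hx)=hf(x)$ for all $h\in H$. Then $\Gamma$ acts on $Y$ by $(gf)(x)=f(xg)$, preserving the metric
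$$\operatorname{dist}(f,f')=\sum_{x\in H\backslash\Gamma}\operatorname{dist}(f(x),f'(x)).$$
A choice of coset representatives identifies $Y$ with a finite product of vertex sets of trees. The group $H$ acts on each factor by tree automorphisms, and one of these actions is the given one.

For $g\in\Gamma$, let $\ell(g)=\lim_n\operatorname{dist}(f,g^nf)/n$ be its translation length on $Y$. This is invariant under conjugation and subadditive on commuting elements, and $\ell(g^n)=|n|\ell(g)$. Let $\mu=\max_i\ell(a_i)$. The left side of (4) lies in the abelian group $L$ and has translation length $\ell(a_i)$. Hence
$$D\mu\le\Big(1+\sum_{i,l}|c_{il}|\Big)\mu,$$
and so $\mu=0$.

Some positive power of $a_i$ lies in $H$. It has zero translation length in every factor, and therefore has bounded orbits in each. It follows that $L=\langle a_1\rangle\cdots\langle a_k\rangle$ has bounded orbits in $Y$.

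The vertices of a tree embed equivariantly in a real Hilbert space with an isometric action, so that squared distances equal distances in the tree [4, §2.3]. Inducing this action from $H$ to $\Gamma$ gives such an embedding of $Y$. By Lemma 4.1 and Proposition 3.1, $\Gamma$ has bounded orbits in $Y$. So $H$ has bounded orbits in the tree. $\square$

**Lemma 4.3.** *The finite index normal subgroups of $\Gamma$ do not have Property $(\tau)$.*

*Proof.* By [15, Theorem 4.3.2], it suffices to find unitary representations with finite image and no non-zero fixed vectors, containing unit vectors that the generators move arbitrarily little.

Let $F$ be a finite quotient of $\Lambda$. Define an operator $\Phi$ on the Euclidean space $\mathbb R^{F\times\{1,\dots,k\}}$ by
$$(\Phi y)(f,i)=D\,y(f,i)+\sum_lc_{il}\,y(f,l)-y(ft_i,i).$$
The second term has operator norm at most $\sum|c_{il}|$, and the third is a permutation of coordinates. So $\|\Phi y\|\ge2\|y\|$ for all $y$, and the integer matrix $\Phi$ is invertible over $\mathbb Q$. Let $y$ be the inverse image of a standard basis vector. Then $y$ is rational, $\Phi y$ is integral, and $0<\|y\|\le\frac12$.

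On $\ell^2(F)$, with orthonormal basis $\{e_f\}$, define
$$\sigma(g)e_f=e_{fg^{-1}}\quad(g\in\Lambda),\qquad\sigma(a_i)e_f=\exp\!\big(2\pi\sqrt{-1}\,y(f,i)\big)e_f.$$
All conjugates of $L$ act diagonally, so the commutator relations in (2) hold. The relations (4) hold because $\Phi y$ is integral. Thus $\sigma$ is a unitary representation of $\Gamma$. Its image is finite, because $y$ is rational.

The $\Lambda$-fixed vectors are the multiples of $\xi=|F|^{-1/2}\sum_fe_f$. Some coordinate of $y$ is not an integer, so $\xi$ is not fixed by $L$. Hence $\sigma$ has no non-zero fixed vectors. However,
$$\|\sigma(a_i)\xi-\xi\|^2\le\frac{4\pi^2\|y\|^2}{|F|}\le\frac{\pi^2}{|F|}$$
for every $i$. Since $|F|$ can be arbitrarily large, the lemma follows. $\square$

Lemmas 4.2 and 4.3 prove Theorem 1.4. The same group also limits how far conclusion (a) can be strengthened.

**Example 4.4.** Let $W$ be Higman's infinite finitely presented group with no proper finite index subgroups [9], and let $G=W\ast\Gamma$. A normal subgroup of index $n$ in $G$ is the free product of $n$ copies of $W$ and a finite index subgroup of $\Gamma$. It has finite abelianisation, and by Grushko's theorem its rank exceeds $n$.

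So the finite index normal subgroups of $G$ have positive rank gradient, and they fail Property $(\tau)$ because $G$ maps onto $\Gamma$. Yet none of them is an HNN extension. Thus the amalgamated free products in Theorem 1.1 cannot be replaced by HNN extensions, or by largeness.

## 5. Finite index subgroups that are acylindrically hyperbolic

We now prove Theorem 1.5, using the following result of Minasyan and Osin [16].

**Theorem.** *Let $H=P\ast_RQ$, where $P\ne R\ne Q$. If $R\cap gRg^{-1}$ is finite for some $g\in H$, then $H$ is virtually cyclic or acylindrically hyperbolic.*

The strategy follows Osin [17], who treated finitely presented groups that map onto $\mathbb Z$ and have positive first $\ell^2$-Betti number. The count of generators below is a finite version of an argument from Gaboriau's theory of cost [8].

*Proof of Theorem 1.5.* Let $\gamma>0$ be the rank gradient. Since $X_{i+1}$ covers $X_i$, the sequence $h(X_i)$ is non-increasing, and so it tends to zero. Fix any $i$ with $Ch(X_i)<\gamma$, and write $H=G_i$ and $n=[G:H]$. Theorem 1.1 gives $H=P\ast_RQ$, with $d(R)<\gamma n/8$. Both indices are at least three, so $H$ is not virtually cyclic.

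Let $S'$ be a finite generating set for $H$. By the quoted theorem, it suffices to show that $R_g=R\cap gRg^{-1}$ is finite for some $g\in S'$. Suppose that all these groups are infinite.

For $j>i$, form the Schreier graph of $G_j$ in $H$, using $S'$ together with $d(R)$ generators of $R$. Keep all the edges given by the generators of $R$. For each $g\in S'$, keep the edge $(v,g)$ for just one vertex $v$ in each orbit of $R_g$.

For $x\in R_g$, we have $g=x^{-1}\cdot g\cdot(g^{-1}xg)$, and both outer factors lie in $R$. So the label of $(vx,g)$ is a product of labels of kept edges and their inverses. Therefore the labels of the kept edges generate $G_j$.

The orbits of $R_g$ have size $[R_g:R_g\cap G_j]$. This tends to infinity with $j$, because the subgroups $G_j$ have trivial intersection. Hence
$$\limsup_{j\to\infty}\frac{d(G_j)}{[H:G_j]}\le d(R)<\frac{\gamma n}{8}.$$
But $d(G_j)>\gamma[G:G_j]=\gamma n[H:G_j]$ for every $j>i$. This is a contradiction. $\square$
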